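# Approximation by analytic matrix functions in $L^p$. Uniqueness and smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study superoptimal approximation by analytic matrix functions in the norm of $L^p$, $1\le p<\infty$. Uniqueness was known for rational functions and $p\ge2$. We find the exact smoothness that guarantees it. For $1<p<\infty$ and a regular weight $\omega$, all functions with Fourier coefficients $O(e^{-c\omega(|j|)})$ have a unique superoptimal approximant if and only if $\int^\infty\omega(t)t^{-3/2}dt=\infty$. For $p=1$ the condition is $\int^\infty\omega(t)^2t^{-2}dt=\infty$. We also prove that for $1<p<\infty$ scalar best approximation preserves the Hölder class $\Lambda_\alpha$, $0<\alpha<1$, if and only if $\alpha<2/p$.

## 1. Introduction

A continuous scalar function on the unit circle $\mathbb T$ has exactly one best uniform approximant in $H^\infty$, while a bounded function may have many (see [AAK], [P]). Carleson and Jacobs [CJ] showed that the approximant of a Hölder continuous function is Hölder continuous with the same exponent.

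For matrix functions uniqueness fails in the simplest cases. If $\Phi=\operatorname{diag}(\bar z,0)$, then $\operatorname{diag}(0,q)$ is a best approximant for every $q$ in the unit ball of $H^\infty$. This is so in the uniform norm and in every $L^p$ norm. Young [Y] proposed to take into account all the singular values $s_0\ge s_1\ge\cdots$. A function $F\in H^\infty$ is a *superoptimal approximant* to $U\in L^\infty$ if it lexicographically minimizes the numbers $\operatorname{ess\,sup}s_j(U-F)$. We shall use the following theorem of Peller and Young ([PY]; see also [P], Ch. 14).

**Theorem A.** *A matrix function $U\in H^\infty+C$ has a unique superoptimal approximant $F$, and each $s_j(U-F)$ is constant a.e. If $U$ belongs to $\Lambda_\alpha$, $0<\alpha<1$, or to $C^\infty$, then so does $F$.*

Peller and Treil [PT] extended the uniqueness assertion to a class of noncompact Hankel operators and to the four block problem.

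The $L^p$ theory was begun by Baratchart, Nazarov and Peller [BNP]. Let $\Phi\in L^p(M_{m,n})$. A *best approximant* is a function $Q\in H^p(M_{m,n})$ that minimizes
$$
\|\Phi-Q\|_p^p=\int_{\mathbb T}\|\Phi(\zeta)-Q(\zeta)\|^p\,d\mathbf m(\zeta),
$$
where $\|\cdot\|$ is the operator norm. Best approximants exist by weak compactness (and the F. and M. Riesz theorem if $p=1$). They all give the same *distance function*
$$
d_\Phi(\zeta)=\|\Phi(\zeta)-Q(\zeta)\|.
$$
Let $\tau_j(Q)$ be the least $\tau\ge0$ such that $s_j(\Phi-Q)\le\tau d_\Phi$ a.e. A best approximant is called *$p$-superoptimal* if it lexicographically minimizes the numbers $\tau_j(Q)$.

It is proved in [BNP] that for $2\le p<\infty$ a rational matrix function has a unique $p$-superoptimal approximant. This is also the result reported in the later paper [CLY], and we know of no more general one. It leaves open the problem of what should replace continuity in Theorem A when $p<\infty$. The difficulty is that one has to divide by $d_\Phi$, which is not known in advance and may vanish on $\mathbb T$. Theorems 2.1 and 2.2 below solve this problem for all $1\le p<\infty$.

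The same method gives the $L^p$ counterpart of the Carleson–Jacobs theorem. Shapiro [Sh] estimated integral moduli of continuity of best $L^p$ approximants, and for $p\ge2$ regularity was studied through Hankel operators in [BS]. We have not found the exact range of Hölder exponents in the literature. It is given in Theorem 2.3.

Our reduction to a scalar function resembles the diagonalization of [PT], which develops that of [PY]. There a maximizing vector yields analytic columns $v$ and $w$ that split off the scalar entry $w^t(\Phi-Q)v$. Since $v$ and $w$ are analytic, this entry is no more singular than $\Phi$. Its special form then forces its Toeplitz operator to be Fredholm ([PT], Lemma 4.1). In $L^p$ a dual extremal function takes the place of $zvw^t$. Its rank may exceed one, so we take a trace. We again obtain a scalar function of a special form that is no more singular than $\Phi$. In place of the Fredholm property we prove that its modulus, which is $d_\Phi$, has finitely many zeros, all of finite order.

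Several other ingredients have earlier sources. The distance function and the reduction to a uniform problem come from [BNP]. The integral $\int\omega(t)t^{-3/2}dt$ is familiar from the theorem of Carleson, Salinas and Korenblum on quasianalytic classes in the disk ([C], [Sa], [K]). Theorem 4.1 is a nonlinear version of that theorem, and for $p=2$ it reduces to it. Division by an outer function in Section 5 is in the spirit of [DM], Lemma 6.2 is close to [HS], and Section 7 uses the scaling method of [Si].

In Section 2 we state the results. In Section 3 we construct the scalar entry. Section 4 contains the main estimate, and in Section 5 we deduce uniqueness from it. In Section 6 we show that the conditions are sharp. Section 7 deals with Hölder classes, and Section 8 with generic uniqueness.

We write $\|\cdot\|_{S_1}$ for the trace norm, $\mathbf m$ for normalized Lebesgue measure, $p'$ for the conjugate exponent, and $H^p_0=zH^p$. The operator $\mathbb P_-$ keeps the Fourier coefficients with negative indices, and $\mathbb P_+=I-\mathbb P_-$. Functions on $\mathbb T$ are also regarded as periodic functions of $\theta$. For $0<\alpha<1$, $[f]_\alpha$ is the Hölder seminorm in $\theta$ that defines $\Lambda_\alpha$. We often use Smirnov's theorem: the quotient of an $H^p$ function by an outer function is in $H^\infty$ if it is bounded on $\mathbb T$.

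## 2. The main results

We call $\omega:[1,\infty)\to(0,\infty)$ a *regular weight* if $\omega(t)/t$ is nonincreasing and $\omega(t)/t^\gamma$ is nondecreasing for some $\gamma\in(0,1]$. Such a weight is locally Lipschitz, $\omega'(t)\ge\gamma\omega(t)/t$ a.e., and
$$
\omega(s)\ge\gamma\,\omega(t)\log(s/t),\qquad s\ge t. \tag{2.1}
$$
Consider the condition
$$
\int_1^\infty\frac{\omega(t)}{t^{3/2}}\,dt=\infty\quad\text{if }1<p<\infty,\qquad\qquad
\int_1^\infty\frac{\omega(t)^2}{t^{2}}\,dt=\infty\quad\text{if }p=1. \tag{2.2}
$$

**Theorem 2.1.** *Let $1\le p<\infty$ and let $\omega$ be a regular weight satisfying (2.2). Suppose that $\Phi\in L^p(M_{m,n})\setminus H^p$ and that for some $C,c>0$*
$$
\|\hat\Phi(-j)\|\le Ce^{-c\omega(j)},\qquad j\ge1.
$$
*Then $\Phi$ has a unique $p$-superoptimal approximant $Q$. If $\log d_\Phi\in L^1$, which always holds for $p>1$, then*
$$
s_j(\Phi-Q)=\tau_j(Q)\,d_\Phi\quad\text{a.e.},\qquad \Phi-Q=\rho^{2/p}E_0,
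$$
*where $E_0\in C^\infty$ and $\rho$ is a polynomial whose zeros lie on $\mathbb T$.*

**Theorem 2.2.** *Let $1\le p<\infty$, let $m,n\ge2$, and let $\omega$ be a regular weight for which (2.2) fails. Then there is an $m\times n$ matrix function $\Phi$ that has infinitely many $p$-superoptimal approximants and satisfies $\|\hat\Phi(j)\|\le Ce^{-c\omega(|j|)}$, $j\ne0$, for some $C,c>0$.*

Thus uniqueness holds throughout the Gevrey class of order $s$ exactly when $s\le2$. For $\omega(t)\asymp\sqrt t\,(\log t)^{-\beta}$ it holds exactly when $\beta\le1$ if $p>1$, and exactly when $\beta\le1/2$ if $p=1$. We claim no novelty for the mere existence of smooth examples of nonuniqueness. The point of Theorem 2.2 is that they occur in every regular class not covered by Theorem 2.1.

**Theorem 2.3.** *Let $0<\alpha<1$.*

*(i) Let $1<p<\infty$. The best approximant $q$ to every scalar function $\varphi\in\Lambda_\alpha$ belongs to $\Lambda_\alpha$ if and only if $\alpha<2/p$. In that case $[\varphi-q]_\alpha\le C[\varphi]_\alpha$.*

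*(ii) If $1\le p<\infty$ and $\alpha<2/p$, then $[d_\Phi]_\alpha\le C[\Phi]_\alpha$ for every $\Phi\in\Lambda_\alpha(M_{m,n})$.*

*The constants depend only on $p$ and $\alpha$.*

**Theorem 2.4.** *Let $1\le p<\infty$ and $0<\alpha<1$. If $\Phi\in\Lambda_\alpha(M_{m,n})$ and $\min d_\Phi>0$, then $\Phi$ has a unique $p$-superoptimal approximant, and it belongs to $\Lambda_\alpha$.*

*Let $X$ be a Fréchet space with continuous inclusions $C^\infty\subset X\subset\Lambda_\alpha$ in which trigonometric polynomials are dense. Then the functions with $\min d_\Phi>0$ form an open dense subset of $X(M_{m,n})$.*

For example, one can take $X=C^r$, $1\le r\le\infty$.

## 3. The scalar entry

Throughout this section $\Phi\in L^p(M_{m,n})\setminus H^p$. For $p=1$ we interpret $x^{p-1}$ as $1$. The first lemma is the standard duality criterion.

**Lemma 3.1.** *Let $Q\in H^p$ and $E=\Phi-Q$. Then $Q$ is a best approximant if and only if there is $\Psi\in H_0^{p'}(M_{n,m})$ such that*
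$$
\operatorname{tr}(E\Psi)=\|E\|^p,\qquad \|\Psi\|_{S_1}\le\|E\|^{p-1}\quad\text{a.e.} \tag{3.1}
$$
*Any such $\Psi$ satisfies (3.1) for every best approximant, and the function $\|E\|$ is the same for all of them.*

**Proof.** Let $\delta=\operatorname{dist}_{L^p}(\Phi,H^p)$. By the Hahn–Banach theorem there is $\Psi\in H_0^{p'}$ with
$$
\|\Psi\|_{L^{p'}(S_1)}\le\delta^{p-1},\qquad\int\operatorname{tr}(\Phi\Psi)\,d\mathbf m=\delta^p. \tag{3.2}
$$
For any best approximant,
$$
\delta^p=\int\operatorname{tr}(E\Psi)\,d\mathbf m\le\int\|E\|\,\|\Psi\|_{S_1}\,d\mathbf m\le\delta^p .
$$
Equality in both steps gives (3.1).

Conversely, suppose that (3.1) holds and $E'\in\Phi+H^p$. Then
$$
\|E\|_p^p=\int\operatorname{tr}(E'\Psi)\,d\mathbf m\le\|E'\|_p\|E\|_p^{p-1}.
$$
So $Q$ is a best approximant and $\Psi$ satisfies (3.2).

Finally, if $E$ and $E'$ both come from best approximants, then $\|E\|^p-\|E'\|^p=\operatorname{tr}((E-E')\Psi)$ is a real function in $H^1_0$. Hence it vanishes. ■

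Fix $Q$, $E$ and $\Psi$ as in (3.1), and write $d=d_\Phi$. If $p>1$, then $\log d\in L^1$, because $\Psi$ is a nonzero analytic function. Whenever $\log d\in L^1$, we let $h$ be the outer function with $|h|=d$ and $h(0)>0$, and we put
$$
U=E/h .
$$

**Lemma 3.2.** *If $\log d\notin L^1$, the best approximant to $\Phi$ is unique. Otherwise the $p$-superoptimal approximants to $\Phi$ are precisely the functions $Q+hF$, where $F$ is a superoptimal approximant to $U$.*

**Proof.** Any best approximant $Q'$ satisfies $\|Q'-Q\|\le2d$. This proves the first assertion. If $\log d\in L^1$, it shows that $F=(Q'-Q)/h\in H^\infty$, and clearly $\|U-F\|=1$ a.e.

Conversely, if $F\in H^\infty$ and $\|U-F\|_\infty\le1$, then $Q+hF$ is a best approximant to $\Phi$, and so $\|U-F\|=1$ a.e. Thus the best approximants in the two problems correspond to each other. It remains to note that $\tau_j(Q+hF)=\operatorname{ess\,sup}s_j(U-F)$. ■

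**Lemma 3.3.** *Suppose that $\log d\in L^1$ and put $\psi=zh^{p-1}$. Then $\Psi=\psi\Theta$, where $\Theta\in H^\infty(M_{n,m})$ and $\|\Theta\|_{S_1}=1$ a.e. The scalar function*
$$
u=\operatorname{tr}(E\Theta)
$$
*satisfies*
$$
u\psi=d^p,\qquad |u|=d,\qquad u-\operatorname{tr}(\Phi\Theta)\in H^p. \tag{3.3}
$$
*The zero function is a best approximant to $u$.*

**Proof.** Since $d>0$ a.e., (3.1) gives $\|\Psi\|_{S_1}=d^{p-1}=|\psi|$. Hence $\Theta=\Psi/\psi\in H^\infty$. The relations (3.3) now follow from (3.1). They show that the pair $u,\psi$ satisfies the criterion of Lemma 3.1. ■

If $\Theta=vw^t$ for inner columns $v$ and $w$, then $u=w^tEv$. This is the upper left entry in the diagonalization of [PT]. The next lemma, a form of a well-known property of Hankel operators, shows that $u$ inherits Hölder smoothness from $\Phi$ modulo analytic functions.

**Lemma 3.4.** *Let $\Phi\in\Lambda_\alpha$, $0<\alpha<1$, and let $\Theta\in H^\infty$ with $\|\Theta\|_{S_1}\le1$. Then $[\mathbb P_-\operatorname{tr}(\Phi\Theta)]_\alpha\le C_\alpha[\Phi]_\alpha$.*

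**Proof.** We have $\mathbb P_-\operatorname{tr}(\Phi\Theta)(\zeta)=f(\bar\zeta)$, where $f$ is analytic in the disk. For any $\zeta_0\in\mathbb T$,
$$
f'(w)=\int\operatorname{tr}\big((\Phi(\zeta)-\Phi(\zeta_0))\Theta(\zeta)\big)\frac{\zeta}{(1-w\zeta)^2}\,d\mathbf m(\zeta),
$$
since the constant term contributes the integral of a function in $H_0^1$. Taking $\zeta_0=\bar w/|w|$, we get $|f'(w)|\le C_\alpha[\Phi]_\alpha(1-|w|)^{\alpha-1}$. Now apply the Hardy–Littlewood theorem. ■

## 4. The distance function has no zeros of infinite order

The following result is the main step in the proof of Theorem 2.1.

**Theorem 4.1.** *Under the hypotheses of Theorem 2.1, suppose that $\log d\in L^1$. Then $g=d^p$ belongs to $C^\infty$ and has no zero of infinite order.*

By (3.3), for $k\ge1$,
$$
\hat u(-k)=\sum_{j\ge0}\operatorname{tr}\big(\hat\Phi(-k-j)\hat\Theta(j)\big),\qquad
\hat g(-k)=\sum_{j\ge1}\hat u(-k-j)\hat\psi(j).
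$$
The coefficients of $\Theta$ and $\psi$ are bounded, $g$ is real, and $\omega$ grows at least like a power. After replacing $\omega$ by a small multiple of itself, we may therefore assume that $\omega(1)\le1$ and
$$
|\hat u(-k)|+|\hat g(\pm k)|\le Ce^{-2\omega(k)},\qquad k\ge1. \tag{4.1}
$$
In particular, $g\in C^\infty$. Multiplying $\Phi$ by a constant, we may assume that $g\le1$.

Suppose, to the contrary, that $g$ has a zero of infinite order. By a rotation we place it at $\theta=0$. The function $\lambda=-\log g$ is nonnegative and integrable. Put $c_1=\gamma/(2e^2)$, so that $c_1<1/8$.

**Lemma 4.2.** *For all large $t$ we have $\lambda(\theta)\ge c_1\omega(t)$ whenever $|\theta|\le c_1\omega(t)/t$.*

**Proof.** Let $r=\lfloor\gamma\omega(t)\rfloor$. For large $t$ we have $r\ge\gamma\omega(t)/2$. By (2.1), $k^re^{-\omega(k)}\le t^r$ for $k\ge t$, and this is obvious for $k\le t$. Hence (4.1) gives $|g^{(r)}|\le Ct^r$ with $C$ independent of $t$.

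If $|\theta|\le c_1\omega(t)/t$, then $t|\theta|\le r/e^2$. Taylor's formula yields
$$
g(\theta)\le C\frac{(t|\theta|)^r}{r!}\le C\Big(\frac{et|\theta|}{r}\Big)^r\le Ce^{-r}.
$$
For large $t$ the right-hand side is at most $e^{-c_1\omega(t)}$. ■

For $p>1$ we use the analytic factor $\psi$ of $g$ to spread this smallness to larger arcs. Put
$$
I(a)=\int_{-a}^a\lambda(\theta)\,d\theta,\qquad \nu(a)=I(a)/a^2.
$$
Since $g(\theta)\to0$ as $\theta\to0$, we have $\nu(a)\to\infty$ as $a\to0$.

**Lemma 4.3.** *Let $p>1$. There is $c>0$ such that for all small $a$*
$$
\sqrt{I(2a)}-\sqrt{I(a)}\ge c\,\frac{\omega(\nu(a))}{\sqrt{\nu(a)}}.
$$

**Proof.** For an integer $N\ge1$ put
$$
T_N=\sum_{|j|\le N}\hat g(j)z^j,\qquad B_N=\sum_{j>N}\hat u(-j)z^{-j},\qquad A_N=z^N(u-B_N).
$$
By (4.1), $g-T_N$ and $B_N$ are $O(e^{-\omega(N)})$ on $\mathbb T$, and the functions $A_N$ are uniformly bounded in $H^\infty$. The analytic function $z^NT_N-A_N\psi$ equals $z^N(T_N-g+B_N\psi)$ on $\mathbb T$. The maximum principle gives
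$$
|z^NT_N(z)|\le C\big(|\psi(z)|+e^{-\omega(N)}\big),\qquad |z|<1. \tag{4.2}
$$

Write $\nu=\nu(a)$ and $y=c_1\omega(\nu)/\nu$. We claim that $y\le a$. Otherwise Lemma 4.2 would give $\lambda\ge y\nu>a\nu$ on $[-a,a]$, and so $I(a)>2a^2\nu=2I(a)$.

If $|\theta|\le3a$ and $|s|\le a$, the Poisson kernel of the point $e^{i\theta-y}$ at $e^{is}$ is at least $y/(50a^2)$. Since $h^{p-1}$ is outer with modulus $\exp(-\frac{p-1}{p}\lambda)$, it follows that
$$
|\psi(e^{i\theta-y})|\le e^{-L},\qquad|\theta|\le3a, \tag{4.3}
$$
where
$$
L=c_2y\nu=c_1c_2\,\omega(\nu),\qquad c_2=\frac{p-1}{100\pi p}.
$$
Take $N=\lfloor c_2\nu/4\rfloor$. For small $a$ we have $c_2\nu/8\le N\le\nu$. Hence
$$
Ny\le L/4,\qquad \omega(N)\ge\frac N\nu\,\omega(\nu)\ge L.
$$

The function $T(w)=T_N(e^{iw})$ is real on the real axis, so $|T(\bar w)|=|T(w)|$. By (4.2), $|T|\le Ce^{L/4}$ in the strip $|\operatorname{Im}w|\le y$. By (4.2) and (4.3), $|T|\le Ce^{L/4-L}$ on the parts of its two boundary lines where $|\operatorname{Re}w|\le3a$.

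Let $|\theta|\le2a$, and consider the square of side $2y$ centered at $\theta$. Its horizontal sides have harmonic measure $1/2$ at the center. Since $\log|T|$ is subharmonic, $|T(\theta)|\le Ce^{L/4-L/2}$. Therefore
$$
g(\theta)\le|T(\theta)|+Ce^{-\omega(N)}\le Ce^{-L/4}.
$$
As $a\to0$ we have $L\to\infty$. So for small $a$ we obtain $\lambda\ge L/5$ on $[-2a,2a]$, whence
$$
I(2a)\ge I(a)+2aL/5.
$$
Since $y\le a$, we also have $aL\le a^2\nu=I(a)$. Consequently,
$$
\sqrt{I(2a)}-\sqrt{I(a)}\ge\frac{2aL}{15\sqrt{I(a)}}=\frac{2c_1c_2}{15}\,\frac{\omega(\nu)}{\sqrt\nu}.\qquad■
$$

**Proof of Theorem 4.1.** Let $p=1$. By Lemma 4.2, for large $t$ the set $\{\theta\in[-\pi,\pi]:\lambda(\theta)\ge c_1\omega(t)\}$ has length at least $2c_1\omega(t)/t$. Hence, for some $t_0$,
$$
\int_{-\pi}^{\pi}\lambda\,d\theta\ge2c_1^2\int_{t_0}^\infty\frac{\omega(t)}{t}\,\omega'(t)\,dt\ge2c_1^2\gamma\int_{t_0}^\infty\frac{\omega(t)^2}{t^2}\,dt=\infty.
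$$
This contradicts the integrability of $\lambda$.

Let $p>1$, and put $\nu_j=\nu(2^{-j})$. Summing the inequalities of Lemma 4.3, we find that $\sum_j\omega(\nu_j)/\sqrt{\nu_j}<\infty$. Now $\nu_j\to\infty$, and $\nu_{j+1}\le4\nu_j$ because $I$ is increasing. So the intervals $[\nu_j,4\nu_j]$ cover a half-line. Moreover,
$$
\int_{\nu_j}^{4\nu_j}\frac{\omega(t)}{t^{3/2}}\,dt\le\frac{\omega(\nu_j)}{\nu_j}\int_{\nu_j}^{4\nu_j}\frac{dt}{\sqrt t}=\frac{2\omega(\nu_j)}{\sqrt{\nu_j}}.
$$
Thus the first integral in (2.2) converges, contrary to the hypothesis. ■

## 5. Uniqueness of superoptimal approximants

We can now divide by $h$ without losing smoothness.

**Proof of Theorem 2.1.** By Lemma 3.2 we may assume that $\log d\in L^1$. By Theorem 4.1, the nonnegative smooth function $g$ has finitely many zeros $\zeta_i$, of even orders $2m_i$. Hence
$$
g=|\rho|^2g_1,\qquad \rho(z)=\prod_i(1-\bar\zeta_iz)^{m_i},\qquad h=\rho^{2/p}h_1, \tag{5.1}
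$$
where $g_1\in C^\infty$ is strictly positive and $h_1$ is the outer function with modulus $g_1^{1/p}$. Both $h_1$ and $1/h_1$ are in $C^\infty$.

It follows that $|1/h(z)|\le C(1-|z|)^{-K}$ for some $K$. So the Taylor coefficients $b_j$ of $1/h$ grow at most polynomially. Therefore
$$
R=\sum_{k\ge1}\Big(\sum_{j\ge0}b_j\hat\Phi(-k-j)\Big)\bar z^k
$$
belongs to $C^\infty$. For $k\ge1$ the Fourier coefficient of $hR$ with index $-k$ is
$$
\sum_{i,j\ge0}\hat h(i)\,b_j\,\hat\Phi(-k-i-j)=\hat\Phi(-k),
$$
the double series being absolutely convergent. Thus $E-hR\in H^\infty$, and by Smirnov's theorem
$$
U-R=(E-hR)/h\in H^\infty. \tag{5.2}
$$

By Theorem A, $U$ has a unique superoptimal approximant $F$. The function $U-F$ is also the superoptimal error for $R$, so it belongs to $C^\infty$ and has constant singular values. By Lemma 3.2, $Q+hF$ is the unique $p$-superoptimal approximant to $\Phi$. Its error is $h(U-F)=\rho^{2/p}h_1(U-F)$, which has the required form. ■

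## 6. Functions with many superoptimal approximants

In this section $\omega$ is a regular weight for which (2.2) fails. We first construct a scalar entry that is as smooth as $\omega$ requires and has a zero of infinite order.

**Lemma 6.1.** *There is an outer function $h\in H^\infty$ such that the functions*
$$
u=\frac{|h|^p}{zh^{p-1}}\qquad\text{and}\qquad |h|
$$
*belong to $C^\infty$, vanish to infinite order at $1$, and have Fourier coefficients $O(e^{-c\omega(|j|)})$ for some $c>0$.*

**Proof.** For $j\ge0$ let $\varepsilon_j=2^{-j}\omega(4^j)$. The failure of (2.2) means that $\sum\varepsilon_j<\infty$ if $p>1$, and that $\sum\varepsilon_j^2<\infty$ if $p=1$. Put
$$
\sigma_j=\sum_{i\ge j}\varepsilon_i\quad(p>1),\qquad \sigma_j=\varepsilon_j\quad(p=1),
$$
and
$$
\delta_j=2^{-j}\sigma_j,\qquad a_j=\sigma_j\varepsilon_j=\delta_j\,\omega(4^j).
$$
In both cases $\sum a_j<\infty$, the sequence $\delta_j$ is nonincreasing and tends to $0$, and $\delta_{j+1}\ge\omega(4^j)/4^{j+1}$. Multiplying $\omega$ by a constant, we may assume that $\delta_0=1$.

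Consider the sums of Poisson kernels and of their conjugates
$$
\lambda(w)=\sum_{i\ge0}\frac{a_i\sinh\delta_i}{\cosh\delta_i-\cos w},\qquad
\tilde\lambda(w)=\sum_{i\ge0}\frac{a_i\sin w}{\cosh\delta_i-\cos w}.
$$
They are analytic near $\mathbb R\setminus2\pi\mathbb Z$. On the circle $\lambda$ is positive and integrable, and $\tilde\lambda$ is its conjugate function. So $h=\exp(-\lambda-i\tilde\lambda)$ is a bounded outer function, and
$$
|h|=e^{-\lambda},\qquad u=e^{-i\theta}\exp\big(-\lambda+i(p-1)\tilde\lambda\big).
$$

Let $\delta_{j+1}<|\theta|\le\delta_j$ and $t=4^j$. We estimate these functions in the disk
$$
D=\{w:\ |w-\theta|\le\kappa\,\omega(t)/t\},
$$
where $\kappa$ is a small constant. The radius of $D$ is at most $4\kappa|\theta|$. So for small $\kappa$ we have $|\cos w-\cos\theta|\le\frac14(1-\cos\theta)$ in $D$. Comparing the series term by term and then keeping only the $j$th term, we get
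$$
\operatorname{Re}\lambda(w)\ge\frac{\lambda(\theta)}2\ge\frac{a_j}{4\delta_j}=\frac{\omega(t)}4,\qquad w\in D.
$$

If $p>1$, we also need to estimate $\tilde\lambda$. The derivative of its $i$th term is
$$
a_i\,\frac{\cos w\cosh\delta_i-1}{(\cosh\delta_i-\cos w)^2}=O\Big(\frac{a_i}{\delta_i^2+\theta^2}\Big).
$$
We have $a_i/\delta_i^2\le4^i$ and $\sum_{i>j}a_i\le\sigma_{j+1}^2=4^{j+1}\delta_{j+1}^2$. Hence in $D$
$$
|\tilde\lambda'|\le C\Big(\sum_{i\le j}4^i+4^{j+1}\Big)\le C't.
$$
Since $\tilde\lambda(\theta)$ is real, we can choose $\kappa$ so that $(p-1)|\operatorname{Im}\tilde\lambda|\le\omega(t)/8$ in $D$.

Thus, for every $p\ge1$, each of the two functions $f=u$ and $f=|h|$ extends analytically to $D$ and is bounded there by $Ce^{-\omega(t)/8}$. By Cauchy's inequalities,
$$
|f^{(r)}(\theta)|\le C\,r!\Big(\frac{t}{\kappa\,\omega(t)}\Big)^re^{-\omega(t)/8},\qquad r\ge0. \tag{6.1}
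$$
After adjusting $\kappa$ and $C$, this also holds with $t=1$ for $1\le|\theta|\le\pi$, where $f$ is analytic. As $\theta\to0$, we have $t\to\infty$ and the right-hand side of (6.1) tends to $0$. So $f\in C^\infty$, and $f$ vanishes to infinite order at $\theta=0$.

Let $N\ge1$ and $r=\lfloor c\,\omega(N)\rfloor$, where $c=\min\{\kappa/e,\gamma/8\}$. Integrating by parts $r$ times, we obtain
$$
|\hat f(\pm N)|\le C\sup_{t\ge1}\Big(\frac{rt}{\kappa N\omega(t)}\Big)^re^{-\omega(t)/8}.
$$
For $t\le N$ the expression in parentheses is at most $1/e$. For $t>N$ it is at most $t/(eN)$, and $(t/N)^r\le e^{\omega(t)/8}$ by (2.1). Hence $|\hat f(\pm N)|\le Ce^{-r}$, which is the required estimate. ■

Put $b=|1+z|^2/4$. On $\mathbb T$ we have $1-b=|1-z|^2/4$.

**Lemma 6.2.** *For the function $h$ of Lemma 6.1, $\operatorname{dist}_{L^\infty}(b|h|/h,H^\infty)\ge1$.*

**Proof.** Suppose that $\|b|h|/h-F\|_\infty=\beta<1$ for some $F\in H^\infty$. Then $G=hF$ satisfies
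$$
|G|\le2|h|,\qquad\operatorname{Re}G\ge(b-\beta)|h|.
$$
Since $|h|$ vanishes to infinite order at $1$, we have $z^NG/(1-z)^{2N}\in H_0^\infty$ for every $N\ge1$. On $\mathbb T$, $z^N/(1-z)^{2N}=(-1)^N|1-z|^{-2N}$. Hence
$$
\int\operatorname{Re}G\cdot|1-z|^{-2N}\,d\mathbf m=0.
$$
Choose $\eta>0$ so that $b-\beta\ge(1-\beta)/2$ when $|1-z|\le2\eta$. The last integral is then at least
$$
\frac{1-\beta}{2}\,\eta^{-2N}\int_{|1-z|\le\eta}|h|\,d\mathbf m-2\|h\|_\infty(2\eta)^{-2N}.
$$
This is positive for large $N$, a contradiction. ■

**Proof of Theorem 2.2.** Let
$$
\Phi=\begin{pmatrix}u&0\\0&\tfrac12b|h|\end{pmatrix},
$$
completed by zeros to size $m\times n$. By Lemma 6.1 its Fourier coefficients have the required decay. Let $\Psi$ have $zh^{p-1}$ in the upper left corner and zeros elsewhere. Then (3.1) holds with $E=\Phi$. So $0$ is a best approximant and $d_\Phi=|h|$.

Let $Q$ be any best approximant and $E=\Phi-Q$. By Lemma 3.1, $E_{11}=u$. Since $|E_{11}|=\|E\|$, the other entries in the first row and the first column vanish. Hence
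$$
s_1(E)\ge|E_{22}|=\big|\tfrac12b|h|-Q_{22}\big|.
$$
Moreover $Q_{22}/h\in H^\infty$. By Lemma 6.2, $\tau_1(Q)\ge1/2$.

Now let $|\xi|\le1$, and let $Q_\xi$ have the single nonzero entry $\frac\xi8(1-z)^2h$ in position $(2,2)$. Then
$$
\big|\tfrac12b|h|-\tfrac\xi8(1-z)^2h\big|\le\tfrac12|h|.
$$
So $Q_\xi$ is a best approximant, $\tau_1(Q_\xi)=1/2$, and $\tau_j(Q_\xi)=0$ for $j\ge2$. All the functions $Q_\xi$ are therefore $p$-superoptimal. ■

## 7. Hölder continuity

Let $1<p<\infty$, and put $J(\xi)=|\xi|^{p-2}\bar\xi$, with $J(0)=0$. A scalar function $\varphi$ has a unique best approximant $q$ by strict convexity. By Lemma 3.1, the error $u=\varphi-q$ is characterized by the conditions
$$
u-\varphi\in H^p,\qquad J(u)\in H_0^{p'}. \tag{7.1}
$$

**Lemma 7.1.** *If $0<\alpha<\min\{1,2/p\}$, then $[u]_\alpha\le C[\varphi]_\alpha$ for all trigonometric polynomials $\varphi$.*

**Proof.** By Theorem 2.1 with $\omega(t)=t$, either $u=0$ or $u$ is the product of $\rho^{2/p}$ and a smooth function. So $[u]_\alpha<\infty$. If the lemma is false, there are polynomials $\varphi_k$ with $[\varphi_k]_\alpha\to0$ and $[u_k]_\alpha=1$. Choose $x_k\in\mathbb R$ and $\delta_k>0$ with
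$$
|u_k(x_k+\delta_k)-u_k(x_k)|\ge\delta_k^\alpha/2,
$$
and put
$$
f_k(x)=\delta_k^{-\alpha}u_k(x_k+\delta_kx),\qquad
\eta_k(x)=\delta_k^{-\alpha}\big(\varphi_k(x_k+\delta_kx)-\varphi_k(x_k)\big).
$$
Multiplying $\varphi_k$ by a unimodular constant, we may assume that $c_k=f_k(0)\ge0$. The functions $v_k=f_k-c_k$ satisfy $[v_k]_\alpha=1$ and $v_k(0)=0$. Passing to a subsequence, we may assume that $v_k\to v$ locally uniformly and that $c_k\to c\in[0,\infty]$. Then
$$
v(0)=0,\qquad|v(1)|\ge1/2,\qquad|v(x)|\le|x|^\alpha.
$$
Also $|\eta_k(x)|\le[\varphi_k]_\alpha|x|^\alpha$.

Let $\mathcal H$ be the space of continuous functions on $\mathbb R$ of polynomial growth whose Fourier transforms are supported in $[0,\infty)$. It contains the constants. It is closed under locally uniform limits with a common polynomial majorant. If both $f$ and $\bar f$ are in $\mathcal H$, then $f$ is a polynomial.

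By (7.1), $f_k-\eta_k$ and $J(f_k)$ are continuous periodic functions with nonnegative frequencies. So these two functions and their product belong to $\mathcal H$. In particular, $v\in\mathcal H$.

Suppose that $c<\infty$, and put $f=c+v$. Passing to the limit, we see that $f$, $J(f)$ and $fJ(f)=|f|^p$ belong to $\mathcal H$. Thus $|f|^p$ is a nonnegative polynomial. It is $O(|x|^{\alpha p})$ with $\alpha p<2$, so it is constant. This constant is not zero, because $v\not\equiv0$. Then $\bar f$ is a multiple of $J(f)$ and belongs to $\mathcal H$. Hence $f$ is a bounded polynomial, which contradicts $v(1)\ne v(0)$.

Suppose that $c=\infty$. The functions $c_k\big(J(1+v_k/c_k)-1\big)$ belong to $\mathcal H$. For $c_k\ge1$ they are bounded by $C(|v_k|+|v_k|^p)$. They converge locally uniformly to
$$
\Big(\frac p2-1\Big)v+\frac p2\,\bar v.
$$
Hence $\bar v\in\mathcal H$, and $v$ is a polynomial. This is impossible, since $|v(x)|\le|x|^\alpha$ with $\alpha<1$ and $v(1)\ne0$. ■

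**Proof of Theorem 2.3.** (i) Let $\alpha<2/p$ and $\varphi\in\Lambda_\alpha$. Apply Lemma 7.1 to the Fejér means of $\varphi$. The corresponding errors are bounded in $L^p$, and their seminorms are at most $C[\varphi]_\alpha$. A subsequence therefore converges uniformly. Its limit satisfies (7.1), so it equals $u$. Hence $[u]_\alpha\le C[\varphi]_\alpha$.

Now let $2/p\le\alpha<1$. Put $\ell=\log\frac4{1-z}$, so that $\operatorname{Re}\ell\ge\log2$ and $|\operatorname{Im}\ell|\le\pi/2$. For $\beta\in\{0,1\}$ consider the bounded outer function $h=(1-z)^{2/p}\ell^\beta$, and let
$$
u=\frac{|h|^p}{zh^{p-1}}=-\bar z^2h\,e^{-i\beta p\arg\ell},\qquad \varphi=u+\mathbb P_+(\bar z^2h).
$$
Then (7.1) holds, since $J(u)=zh^{p-1}$. Up to a trigonometric polynomial, $\varphi$ equals
$$
\varphi_0=\bar z^2h\big(1-e^{-i\beta p\arg\ell}\big).
$$

If $\alpha>2/p$, take $\beta=0$. Then $\varphi$ is a trigonometric polynomial, but $|u|=|1-z|^{2/p}$ is not in $\Lambda_\alpha$.

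If $\alpha=2/p$, take $\beta=1$. For $0<|\theta|\le\pi$ we have
$$
|\arg\ell|\le\frac C{|\ell|},\qquad |(\arg\ell)'|\le\frac{C}{|\theta||\ell|},\qquad |h|+|\theta h'|\le C|\theta|^\alpha|\ell|.
$$
So $|\varphi_0|+|\theta\varphi_0'|\le C|\theta|^\alpha$, and $\varphi\in\Lambda_\alpha$. But $|u|=|1-z|^\alpha|\ell|$ is not in $\Lambda_\alpha$. In both cases $q=\varphi-u\notin\Lambda_\alpha$.

(ii) We may assume that $\Phi\notin H^p$. Let $p>1$. By Lemma 3.3, the scalar entry $u$ is the error of best approximation for $\varphi=\mathbb P_-\operatorname{tr}(\Phi\Theta)$, and $|u|=d_\Phi$. Now apply Lemma 3.4 and part (i).

For any $p$, the function $g=d_\Phi^p=\operatorname{tr}(E\Psi)$ is real, and so
$$
g=\hat g(0)+2\operatorname{Re}\mathbb P_-\operatorname{tr}(\Phi\Psi). \tag{7.2}
$$
If $p=1$, then $\|\Psi\|_{S_1}\le1$, and the assertion follows from (7.2) and Lemma 3.4. ■

## 8. Generic uniqueness

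**Proof of Theorem 2.4.** Let $\Phi\in\Lambda_\alpha$. By Theorem 2.3(ii), applied with a smaller exponent if necessary, $d_\Phi$ is continuous. So $E$ and $\Psi$ are bounded, and $g\in\Lambda_\alpha$ by (7.2) and Lemma 3.4.

If $\min g>0$, then $h$ and $1/h$ belong to $\Lambda_\alpha$ by Privalov's theorem. Thus $U\in\Phi/h+H^\infty$ with $\Phi/h\in\Lambda_\alpha$. The first assertion now follows from Theorem A and Lemma 3.2.

To prove openness, we show that $d_{\Phi_k}\to d_\Phi$ uniformly whenever $\Phi_k\to\Phi$ in $\Lambda_\alpha$. By Theorem 2.3(ii) the functions $d_{\Phi_k}$ are bounded and equicontinuous. Along any subsequence we can pass to a further one for which $d_{\Phi_k}\to d_*$ uniformly and the best errors $E_k$ converge to some $E_*$ in the weak-$*$ topology of $L^\infty$. Then $E_*\in\Phi+H^\infty$, $\|E_*\|\le d_*$ a.e., and
$$
\|d_*\|_p=\lim_k\operatorname{dist}_{L^p}(\Phi_k,H^p)=\operatorname{dist}_{L^p}(\Phi,H^p).
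$$
So $E_*$ is a best error and $d_*=\|E_*\|=d_\Phi$.

To prove density, it suffices to approximate a trigonometric polynomial $\Phi\notin H^p$. By (7.2), $g$ is a nonzero trigonometric polynomial. Hence $\log d\in L^1$, and (5.1) and (5.2) hold. For $0<\varepsilon\le1$ put
$$
g_\varepsilon=(|\rho|^2+\varepsilon)g_1,
$$
and let $h_\varepsilon$ be the outer function with $|h_\varepsilon|^p=g_\varepsilon$ and $h_\varepsilon(0)>0$. Define
$$
E_\varepsilon=h_\varepsilon U,\qquad \Psi_\varepsilon=\big(1+\varepsilon|\rho|^{-2}\big)\frac{h}{h_\varepsilon}\,\Psi.
$$
Then
$$
\operatorname{tr}(E_\varepsilon\Psi_\varepsilon)=g_\varepsilon=\|E_\varepsilon\|^p,\qquad\|\Psi_\varepsilon\|_{S_1}=\|E_\varepsilon\|^{p-1}.
$$
On $\mathbb T$ the function $|\rho|^{-2}$ is a constant multiple of $z^{\deg\rho}\rho^{-2}$, and $\rho$ is outer. So $\Psi_\varepsilon\in H_0^\infty$ by Smirnov's theorem.

By (5.2), the smooth function
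$$
\Phi_\varepsilon=\mathbb P_+\Phi+\mathbb P_-(h_\varepsilon R)
$$
differs from $E_\varepsilon$ by an element of $H^\infty$. By Lemma 3.1, $d_{\Phi_\varepsilon}=g_\varepsilon^{1/p}>0$.

As $\varepsilon\to0$, the functions $h_\varepsilon$ remain bounded and converge to $h$ pointwise in the disk. Their Taylor coefficients therefore converge boundedly. Since $R\in C^\infty$, it follows that $\mathbb P_-(h_\varepsilon R)\to\mathbb P_-(hR)=\mathbb P_-\Phi$ in $C^\infty$. Hence $\Phi_\varepsilon\to\Phi$ in $X(M_{m,n})$. ■
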